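# Space-Time Non-Commutativity and the Blue Tilt on General Inflationary Backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stringy space-time uncertainty relation is expected to turn the red spectrum of power-law inflation into a blue one on large scales. This expectation rests on treating infrared modes as frozen from the moment they are generated. I solve the mode equation without that approximation and prove the blue tilt for general accelerating backgrounds, with no slow-roll expansion and with an explicit threshold in scale. The modes turn out not to be frozen. As a result, the known infrared amplitude must be corrected by a finite factor, and the usual vacuum conditions on the canonical variable give a red infrared spectrum. I obtain sharp bounds on the dependence on the initial state, and an upper bound on the gravitational wave spectrum which is independent of the Hubble rate.

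## 1. Introduction and Summary

Brandenberger and Ho [1] built the stringy space-time uncertainty relation [2] into the action for cosmological perturbations. In their model each mode is generated at a finite time and couples non-locally to the background. The central prediction, reviewed in [3], concerns power-law inflation, $a\propto t^n$: the spectrum is red in the ultraviolet (UV) and blue sufficiently far in the infrared (IR).

The IR exponent is given as $3/(n+1)$ in [1,3]. Tsujikawa, Maartens and Brandenberger [4] and Huang and Li [5] found $4/(n+1)$ and computed the amplitude. Calcagni [6] extended the IR analysis to lowest order in slow roll, and the resulting blue tensor spectrum has been used in gravitational wave forecasts [7]. All of these IR results evaluate the spectrum at the generation time. Cai [8] did evolve the modes from that time, but with an equation expanded to first order in a parameter which is not small for IR modes. In the extreme IR he also used the value at generation.

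Here I follow the exact evolution. The background is arbitrary, apart from the requirement that $\epsilon=-\dot H/H^2$ stay in a range
$$0\le\epsilon_1\le\epsilon\le\epsilon_2<1 .\tag{1.1}$$
Unless stated otherwise, each mode starts in the ground state of its Hamiltonian.

The main result is that, for $\epsilon_1>0$, the tensor spectrum is strictly blue at every wavenumber for which
$$l_s^2H_+H_->\frac{4\epsilon_2(1+\epsilon_1)}{\epsilon_1(1-\epsilon_2)} .\tag{1.2}$$
Here $l_s=M_s^{-1}$ is the string length, and $H_\pm$ are the Hubble rates at the two times to which the mode couples when it is generated. The condition holds on all sufficiently large scales. It follows from a formula for the tilt, with an explicit error bound, which also covers scalar fluctuations.

Section 2 sets up the model, and Section 3 gives the exact spectrum as a convergent series. Section 4 proves the main result. For power-law inflation it establishes the exponent $4/(n+1)$ and corrects the amplitude of [5] by a factor which tends to $1.18$ as $n\to\infty$ and to $2$ as $n\to1$. In Section 5 I show that the tensor spectrum turns over and never exceeds $4M_s^2/(\pi^2M_P^2)$, where $M_P$ is the reduced Planck mass. Section 6 treats other initial states. In particular, the vacuum conditions quoted in [3], imposed at generation, give the *red* IR exponent $-4/[n(n+1)]$.

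## 2. Brief Review of the Non-Commutative Mode Equation

We take $\epsilon$ to be continuously differentiable and assume (1.1) for $0<a<\infty$. Spectra are evaluated in the late-time limit of the accelerating phase. The time variable of the model is
$$\tau=\int a\,dt=\int_0^a \frac{da}{H}.$$
Since $da/d\tau=H$, we have
$$\frac{d^2a}{d\tau^2}=-\frac{\epsilon H^2}{a}\le0,\qquad \frac{d^2(a^2)}{d\tau^2}=2(1-\epsilon)H^2>0 .\tag{2.1}$$
Thus $a(\tau)$ is concave, $a^2(\tau)$ is convex, and $a(0)=0$.

For $\tilde a<a$, the ratio $H(\tilde a)/H(a)$ lies between $(a/\tilde a)^{\epsilon_1}$ and $(a/\tilde a)^{\epsilon_2}$. Inserting this into the integral for $\tau$ gives
$$u\equiv1-\frac{d\ln a}{d\ln\tau}\in[u_1,u_2],\qquad u_i=\frac{\epsilon_i}{1+\epsilon_i},\qquad p\equiv1-u_2>\tfrac12 .\tag{2.2}$$

The action of [1] (Eqs. (31) and (32) there) for a real Fourier amplitude is
$$S=\frac12\int d\tau\,f a^2\left[\beta_k^+(\partial_\tau\varphi)^2-k^2\beta_k^-\varphi^2\right],\tag{2.3}$$
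where
$$\beta_k^\pm=\tfrac12\left[a^{\pm2}(\tau+kl_s^2)+a^{\pm2}(\tau-kl_s^2)\right].$$
The mode is generated at the time $\tau_k$ when $(\beta_k^+/\beta_k^-)^{1/4}=kl_s$.

For gravitational waves $f=1$, and for the curvature fluctuation $f=\epsilon$. With $P_\varphi=k^3\langle\varphi^2\rangle/2\pi^2$, the respective spectra are $P_T=8P_\varphi/M_P^2$ and $P_{\mathcal R}=P_\varphi/2M_P^2$. In the scalar case we assume that $\epsilon$ is positive and non-decreasing, with
$$0\le j\equiv\frac{d\ln f}{d\ln\tau}\le j_2 .\tag{2.4}$$
For tensors $j_2=0$, and $\epsilon$ need not be monotonic.

We now introduce the variables
$$s=\frac{\tau}{kl_s^2},\qquad b(s)=\frac{a}{kl_s},\qquad \chi=k^{3/2}l_s\varphi .$$
A prime denotes $d/ds$, so that $b'=Hl_s$. Subscripts $\pm$ denote evaluation at $s\pm1$. With $A=b^2$ and $B=(A_++A_-)/2$, the action becomes
$$S=\frac12\int ds\,(m\chi'^2-w\chi^2),\qquad m=fAB,\qquad w=\frac{m}{(b_+b_-)^2}.\tag{2.5}$$

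The product $b_+b_-$ increases from zero at $s=1$ to infinity. Generation occurs at the unique point $s_0>1$ where $b_+b_-=1$. A subscript $0$ denotes evaluation there, so that $w_0=m_0$. We measure the distance from the IR limit by
$$\Delta=s_0^2-1,\qquad \theta=\frac{\Delta}{2p-1}\ge\Delta .\tag{2.6}$$
Since $b=sHl_s/(1-u)$, the generation condition implies
$$\frac{p^2}{l_s^2H_+H_-}\le\Delta\le\frac{1}{l_s^2H_+H_-},\qquad H_\pm=H(\tau_k\pm kl_s^2).\tag{2.7}$$

The momentum is $\Pi=m\chi'$, and the Hamiltonian at generation is $\Pi_0^2/2m_0+m_0\chi_0^2/2$. Its ground state is the vacuum of Danielsson [9], adopted for this model in [8]. In this state
$$\langle\chi_0^2\rangle=\frac1{2m_0},\qquad\langle\Pi_0^2\rangle=\frac{m_0}2,\qquad\langle\chi_0\Pi_0+\Pi_0\chi_0\rangle=0 .\tag{2.8}$$
In terms of $F=2\langle\chi(\infty)^2\rangle$, computed with the appropriate $f$, the spectra are
$$P_T=\frac{2M_s^2}{\pi^2M_P^2}F,\qquad P_{\mathcal R}=\frac{M_s^2}{8\pi^2M_P^2}F .\tag{2.9}$$
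The frozen-mode approximation of [4,5] is $F=1/m_0$.

## 3. Evolution of the Modes after Generation

At $s_0$ the frequency $\sqrt{w/m}$ equals one, so the initial velocity $\chi'$ is as large as $\chi$. We will see that the friction $m'/m$ is at most of order one, however large $Hl_s$ may be. The mode therefore moves by a finite fraction of its amplitude before it comes to rest.

To control this motion, define
$$G(s)=\int_s^\infty\frac{d\tilde s}{m},\qquad Q(s)=\int_s^\infty wG\,d\tilde s .$$
We need three estimates, valid for all $k$ and $s>1$:
$$0\le\frac{m'}{m}\le\frac{4+j_2}{s},\qquad \frac{s}{3+j_2}\le mG\le s,\qquad Q_0\le\frac\theta2 .\tag{3.1}$$

For the first, note that $f$, $A$ and $B$ are non-decreasing and that $A'\le2A/s$. Put $\alpha_\pm=A_\pm/(s\pm1)$, so that $B'\le\alpha_++\alpha_-$. Convexity of $A$ gives $\alpha_+\ge\alpha_-$, and hence $2B\ge s(\alpha_++\alpha_-)$. Thus $B'/B\le2/s$, which proves the first estimate. Integrating it gives the lower bound on $mG$.

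For the upper bound, fix $s_1>1$ and rescale $A$ so that $A(s_1)=1$. This leaves $mG$ unchanged. Let $L(s)=1+c(s-s_1)$ be the tangent to $A$ at $s_1$. The remainder $\rho=A-L$ is convex and non-negative, and it vanishes at $s_1$. Therefore
$$0\le\rho(s_1-1)\le\rho(0)=cs_1-1,\qquad \rho(s+1)\ge(1+s-s_1)\rho(s_1+1)$$
for $s\ge s_1$. It follows that
$$2B(s_1)\le2cs_1+\rho(s_1+1),\qquad 2B(s)\ge2L(s)+(1+s-s_1)\rho(s_1+1).$$
Since $L(s)/(cs_1)\le1+s-s_1$, these inequalities give $B(s)/B(s_1)\ge L(s)/(cs_1)$. Using $A\ge L$ and $f'\ge0$, we obtain
$$m(s_1)G(s_1)\le cs_1\int_{s_1}^\infty\frac{ds}{L^2}=s_1 .$$

Finally, (2.2) gives $b_+b_-\ge[(s^2-1)/\Delta]^p$ for $s\ge s_0$. Hence
$$Q_0=\int_{s_0}^\infty\frac{mG\,ds}{(b_+b_-)^2}\le\Delta^{2p}\int_{s_0}^\infty\frac{s\,ds}{(s^2-1)^{2p}}=\frac\theta2,$$
which completes the proof of (3.1).

Next we construct the decaying solution $g$ of the mode equation $(m\chi')'+w\chi=0$. With $\psi=-mg'$, it is defined by
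$$g'=-\psi/m,\qquad\psi'=wg,\qquad g(\infty)=0,\qquad\psi(\infty)=1 .\tag{3.2}$$
The standard Volterra iteration gives $\psi=\sum_l(-1)^l\psi^{(l)}$ and $g=\sum_l(-1)^lg^{(l)}$, where
$$\psi^{(0)}=1,\qquad g^{(l)}=\int_s^\infty\frac{\psi^{(l)}}{m}\,d\tilde s,\qquad\psi^{(l+1)}=\int_s^\infty wg^{(l)}\,d\tilde s .\tag{3.3}$$
Each $\psi^{(l)}$ is positive and non-increasing, so $g^{(l)}\le G\psi^{(l)}$. By induction $\psi^{(l)}\le Q^l/l!$, and the series converge for every $k$. We also have $\psi^{(l+1)}\le Q\psi^{(l)}$. When $Q_0<1$ the series for $\psi$ therefore alternates with decreasing terms, and for $s\ge s_0$
$$1-Q_0\le\psi\le1,\qquad(1-Q_0)G\le g\le G .\tag{3.4}$$

For any solution $\chi$, the Wronskian $K=\psi\chi+g\Pi$ is constant. At late times $g$ and $\psi$ are positive, and
$$(\chi/g)'=\frac{K}{mg^2}=\frac K\psi\,(1/g)' .\tag{3.5}$$
L'Hôpital's rule gives $\chi(\infty)=K$, that is,
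$$\chi(\infty)=\psi_0\chi_0+g_0\Pi_0 .\tag{3.6}$$
Combining this with (2.8), we obtain the exact spectrum on all scales:
$$F=\frac{\psi_0^2}{m_0}+m_0g_0^2 .\tag{3.7}$$

For $\theta<2$, the estimates (3.1) and (3.4) imply
$$\Bigl(1-\frac\theta2\Bigr)^2\,\frac{1+R^2}{m_0}\le F\le\frac{1+R^2}{m_0},\qquad R\equiv m_0G_0\in\Bigl[\frac{s_0}{3+j_2},\,s_0\Bigr].\tag{3.8}$$
The term $R^2$ is the contribution of the initial momentum. It is bounded away from zero, so the frozen-mode formula does not become exact in the IR limit on any of our backgrounds.

## 4. Space-Time Non-Commutativity and the Spectral Tilt

Let $n_k=d\ln F/d\ln k$. This is $n_T$ for tensors and $n_s-1$ for scalars. Define a local index and a constant by
$$\nu(s)=2u+2\,\frac{A_+u_++A_-u_-}{A_++A_-}-j,\qquad W=4u_2+j_2 .\tag{4.1}$$
Note that $4u_1-j_2\le\nu\le4u_2$. We will prove that
$$\boxed{\;|\,n_k-\langle\nu\rangle\,|\le4W\theta\qquad\text{whenever }\theta\le\tfrac12,\;}\tag{4.2}$$
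where $\langle\nu\rangle$ is an average of $\nu$ over $s\ge s_0$ with non-negative weights, given in (4.9) below.

Write $D=k\,\partial/\partial k$ at fixed $s$. From $D\ln b=-u$ and $D\ln f=j$ we find
$$D\ln m=-\nu,\qquad D\ln w=\omega\equiv j-2u+2\,\frac{A_-u_++A_+u_-}{A_++A_-}.\tag{4.3}$$
Differentiating the generation condition gives
$$\frac{ds_0}{d\ln k}=(u_++u_-)\left[\frac{1-u_+}{s_0+1}+\frac{1-u_-}{s_0-1}\right]^{-1}\in\left[\frac{u_1\Delta}{s_0},\,\frac{u_2\Delta}{ps_0}\right].\tag{4.4}$$
Together with (3.1) and $p\ge2p-1$, this shows that
$$0\le X\equiv\Bigl(\frac{m'}m\Bigr)_0\frac{ds_0}{d\ln k}\le W\theta .\tag{4.5}$$

The spectrum (3.7) depends on $k$ through the explicit factors of $m$, through $s_0$, and through the functions $\psi$ and $g$. Put
$$C=\frac{\psi_0^2/m_0-m_0g_0^2}{F}\in[-1,1].$$
The explicit factors of $m$ contribute $C\nu_0$ to $n_k$. The shift of $s_0$ contributes $-CX$, because the terms containing $\psi'$ and $g'$ cancel when $w=m$.

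To find the third contribution, let $\Phi$ solve the mode equation, with momentum $\Lambda=m\Phi'$ and initial data $\Phi_0=\psi_0/m_0$, $\Lambda_0=m_0g_0$. The contribution to $n_k$ is then $2(\Phi D\psi+\Lambda Dg)_0/F$.

Since $\nu$ and $\omega$ are bounded, the series (3.3) can be differentiated term by term. This gives $D\psi=O(Q)$ and $Dg=O(G)$ at large $s$. From (3.2),
$$(\Phi D\psi+\Lambda Dg)'=\omega wg\Phi-\nu\psi\Lambda/m .$$
The expression in parentheses vanishes at infinity. Indeed, $\Phi$ is bounded, $\Lambda=\Lambda_0-\int_{s_0}^sw\Phi$, and $G(s)\int_{s_0}^sw\to0$ by dominated convergence because $Q_0$ is finite. Therefore
$$n_k=C(\nu_0-X)+\frac2F\int_{s_0}^\infty\Bigl(\frac{\nu\psi\Lambda}{m}-\omega wg\Phi\Bigr)ds .\tag{4.6}$$

Now assume $\theta\le\frac12$, so that $Q_0/(1-Q_0)\le2\theta/3$. By (3.2) and (3.4),
$$\bar\nu(s)=\frac1{g(s)}\int_s^\infty\frac{\nu\psi}{m}\,d\tilde s$$
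is an average of $\nu$ with positive weight. We insert the integral expression for $\Lambda$ into (4.6), exchange the integrations, and use $2m_0g_0^2/F=1-C$. The result is the exact formula
$$n_k=C\nu_0+(1-C)\bar\nu_0-CX-\frac2F\int_{s_0}^\infty(\bar\nu+\omega)\,wg\Phi\,ds .\tag{4.7}$$

We bound the last term first. The Wronskian $\psi\Phi+g\Lambda$ equals $F>0$, so $\Phi/g$ increases by (3.5), and $\Phi$ stays positive. Hence $\Lambda\le\Lambda_0$, and (3.4) gives
$$\Phi\le\Phi_0+\Lambda_0G_0\le\frac{F}{1-Q_0}.$$
Consequently
$$0\le\frac1F\int_{s_0}^\infty wg\Phi\,ds\le\frac{Q_0}{1-Q_0}\le\frac{2\theta}3 .\tag{4.8}$$
Since $|\bar\nu+\omega|\le6u_2+j_2\le3W/2$, the last term of (4.7) has magnitude at most $2W\theta$.

We define
$$\langle\nu\rangle=\hat C\nu_0+(1-\hat C)\bar\nu_0,\qquad\hat C=\max(C,0).\tag{4.9}$$
If $C\ge0$, then (4.5) and (4.7) give $|n_k-\langle\nu\rangle|\le3W\theta$. If $C<0$, then
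$$|C|=\tanh\ln\frac{m_0g_0}{\psi_0}\le\ln\frac{s_0}{1-Q_0}\le\frac\theta2+\frac{2\theta}3=\frac{7\theta}6 .$$
In this case, using $|\nu_0-\bar\nu_0|\le W$ and $X\le W/2$,
$$|n_k-\langle\nu\rangle|\le\frac{7\theta}{6}\cdot\frac{3W}{2}+2W\theta\le4W\theta .$$
This completes the proof of (4.2).

Since $\langle\nu\rangle\ge4u_1-j_2$, the spectrum is strictly blue whenever
$$\theta<\frac{4u_1-j_2}{4(4u_2+j_2)} .\tag{4.10}$$
This condition automatically implies $\theta\le\frac12$. For tensors, (2.7) shows that (1.2) implies (4.10), which proves the main result. Scalars are covered whenever $j_2<4u_1$.

Moreover, (4.4) gives $d\ln\Delta/d\ln k\ge2u_1$. For $\epsilon_1>0$, the parameter $\Delta$ thus increases from zero to infinity with $k$. Both (4.10) and (1.2) then hold for all sufficiently small $k$.

The weight in (4.9) at times later than $s$ falls off like $g(s)$. For slow roll, $\langle\nu\rangle$ is therefore close to $4\epsilon$ for tensors and to $4\epsilon-d\ln\epsilon/d\ln a$ for scalars, evaluated near generation. These are the indices which the frozen-mode treatment [6] gives at lowest order. Equation (4.2) replaces them when $\epsilon$ is not small or varies rapidly.

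Let us now specialize to power-law inflation, for which $a=\alpha_0\tau^p$ with $p=n/(n+1)$. Then
$$\Delta=(k/k_*)^{2/n},\qquad k_*=\alpha_0^{n+1}l_s^{n-1},\qquad b=\Delta^{-p/2}s^p .$$
Here $\nu=W=4/(n+1)$ and $\omega=0$. Equations (4.5), (4.7) and (4.8) give, for both scalars and tensors,
$$\Bigl|\frac{n+1}{4}\,n_k-1\Bigr|\le\frac{7\theta}{3},\qquad\theta=\frac{n+1}{n-1}\Bigl(\frac{k}{k_*}\Bigr)^{2/n}\le\frac12 .\tag{4.11}$$
The spectrum is thus blue throughout $\theta<3/7$, and its IR exponent is $4/(n+1)$. The value $3/(n+1)$ comes from Eq. (44) of [1], in which the smearing factor $(\beta_k^+\beta_k^-)^{-1/2}$ appears with half its power.

As $\Delta\to0$ at fixed $n$, we have $m_0=2^{2p-1}f\Delta^{-2p}[1+O(\Delta)]$ and $R=R_p+O(\Delta)$, where
$$R_p=\int_1^\infty\frac{4^p\,ds}{s^{2p}\left[(s+1)^{2p}+(s-1)^{2p}\right]} .\tag{4.12}$$
Equation (3.8) then yields
$$P_{\mathcal R}=(1+R_p^2)\,\frac{2^{1-2p}\,n\,M_s^2}{8\pi^2M_P^2}\Bigl(\frac{k}{k_*}\Bigr)^{4/(n+1)}\bigl[1+O(\Delta)\bigr].\tag{4.13}$$
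This is the amplitude in Eqs. (10) and (11) of [5], multiplied by $1+R_p^2$. The limiting values are $R_{1/2}=1$ and $R_1=2-\pi/2$, which give the factors quoted in Section 1.

## 5. Maximal Amplitude and Turnover of the Spectrum

In commutative inflation the tensor spectrum grows like $H^2$ without limit. In the present model it is bounded. To show this we adapt the monotonicity argument of Sonin [10]. Let
$$Z=\sqrt{mw}=fAy^2,\qquad y^2=\cosh\ln\frac{b_+}{b_-},\qquad E=\frac{\psi^2}{Z}+Zg^2,$$
so that $F=E(s_0)$. Since $\ln b$ is concave and $b_+/b_-\le(s+1)/(s-1)$, the function $y$ decreases to one.

The quantity $\Sigma=ZE=\psi^2+Z^2g^2$ tends to one at late times, because $ZG\le s/(b_+b_-)\to0$. Using (3.2) and the fact that $fA$ is non-decreasing, we find
$$\Sigma'=2(\ln Z)'Z^2g^2\ge2(\ln y^2)'\,\Sigma .$$
Thus $\Sigma/y^4$ is non-decreasing, and $\Sigma\le y^4$. In other words,
$$E(s)\le\frac{y^2}{fA}.\tag{5.1}$$
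At $s_0$ we have $y^2=B$. Concavity gives $b_++b_-\le2b$, and hence $B\le2A$. Therefore $F\le2/f_0$, and for every $k$
$$P_T\le\frac{4M_s^2}{\pi^2M_P^2},\qquad P_{\mathcal R}\le\frac{M_s^2}{4\pi^2\epsilon(\tau_k)M_P^2}.\tag{5.2}$$
Within the model, a detection of primordial gravitational waves would thus imply $M_s\ge\frac\pi2M_P\sqrt{P_T}$, whatever the scale of inflation.

To establish the turnover, we check that the tensor spectrum decays in the UV, as it does in the known power-law case [1,5]. Take $f=1$ and $s_0\ge3$. Concavity and monotonicity of $b$ give $A(1-1/s)\le b_+b_-\le A$. It follows that $A'(s_0)\le2/(s_0-1)\le1$. Since $A'=2aH/k$ increases without bound, it equals one at some $s_H\ge s_0$. Let $H_k$ be the Hubble rate at that time.

The function $V=E-A'\psi g$ satisfies
$$V'=-A''\psi g+\zeta\Bigl(\frac{\psi^2}{Z}-Zg^2\Bigr),\qquad\zeta=A'\Bigl(\frac1{b_+b_-}-\frac1A\Bigr)-(\ln y^2)'\ge0 .$$
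The first term of $\zeta$ is at most $2/[s(s-1)]$, and $y^2\le5/4$ for $s\ge3$. Hence $\int_{s_0}^\infty\zeta\,ds\le\ln(45/16)<\ln3$.

Since $|\psi g|\le E/2$, on $[s_0,s_H]$ we have $E/2\le V\le3E/2$ and $|V'|\le(A''+2\zeta)V$. Integrating gives $F\le27e\,E(s_H)$. At $s_H$ we have $1/A=4b'^2$, so (5.1) leads to
$$F\le135e\,(H_kl_s)^2 .\tag{5.3}$$

If $\epsilon_1>0$, then $s_0\to\infty$ and $H_k\to0$ as $k\to\infty$. By (4.2), $F$ also vanishes as $k\to0$. On every such background the tensor spectrum therefore rises from zero, attains a maximum below the bound (5.2), and falls back to zero.

## 6. Initial States and the Sign of the Tilt

Bozza, Giovannini and Veneziano [11] showed that minimizing different, canonically related Hamiltonians at the generation time gives different spectra. For modes generated deep inside the Hubble radius these differences are small corrections. For IR modes they can reverse the tilt.

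We first bound the effect of an arbitrary homogeneous state, pure or mixed. Let $N_k$ be its mean occupation number relative to (2.8), and let $\tilde F$ be its spectrum. Then
$$\bigl(\sqrt{N_k+1}-\sqrt{N_k}\bigr)^2\le\frac{\tilde F}{F}\le\bigl(\sqrt{N_k+1}+\sqrt{N_k}\bigr)^2 .\tag{6.1}$$

To see this, note from (3.6) that $\chi(\infty)=\sqrt F\,x_1$, where the canonical pair $(x_1,x_2)$ is a rotation of $(\sqrt{m_0}\,\chi_0,\ \Pi_0/\sqrt{m_0})$. Thus $\langle x_1^2\rangle+\langle x_2^2\rangle=2N_k+1$, while the uncertainty principle gives $\langle x_1^2\rangle\langle x_2^2\rangle\ge1/4$. The ratio $\xi=\tilde F/F=2\langle x_1^2\rangle$ therefore obeys $\xi+1/\xi\le4N_k+2$, which is (6.1). Squeezed vacua attain both bounds.

For power-law inflation, every family of states with bounded $N_k$ thus has the IR exponent $\lim_{k\to0}\ln\tilde F/\ln k=4/(n+1)$. The power tends to zero on large scales whenever $N_k=o(k^{-4/(n+1)})$, and this growth condition cannot be relaxed.

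Now consider the vacuum conditions of Section 2 of [3], imposed at generation:
$$v_k=\frac1{\sqrt{2k}},\qquad\frac{dv_k}{d\tilde\eta}=-i\sqrt{\frac k2}.\tag{6.2}$$
We have restored the phase required by the commutation relations. The canonical variable is $v\propto\sqrt Z\,\chi$, and the modified conformal time satisfies $k\,d\tilde\eta=ds/(b_+b_-)$. For the mode function of $\chi$, these conditions read
$$\chi_0=(2m_0)^{-1/2},\qquad\Pi_0=-(i+\gamma)m_0\chi_0,\qquad\gamma=\tfrac12(\ln Z)'_0 .$$
The initial amplitude is the same as in (2.8), so the frozen-mode approximation cannot distinguish the two states. The exact evolution (3.6) gives
$$\tilde F=\frac{(\psi_0-\gamma m_0g_0)^2}{m_0}+m_0g_0^2,\qquad N_k=\frac{\gamma^2}{4}.\tag{6.3}$$

For power-law inflation, $Z=m/(b_+b_-)$ implies
$$\gamma=\frac{m_0'}{2m_0}-\frac{ps_0}{\Delta}=-\frac p\Delta+O(1).$$
Using $\psi_0=1+O(\Delta)$ and $m_0g_0=R_p+O(\Delta)$, we obtain
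$$\tilde P_{\mathcal R}=p^2R_p^2\,\frac{2^{1-2p}\,n\,M_s^2}{8\pi^2M_P^2}\Bigl(\frac{k}{k_*}\Bigr)^{-4/[n(n+1)]}\bigl[1+O(\Delta)\bigr].\tag{6.4}$$
This spectrum is red for every $n>1$. The smearing factor $y$ falls rapidly at generation, and (6.2) therefore gives $\chi$ a large initial velocity. Correspondingly, $N_k$ grows like $k^{-4/n}$. A mode born in this state carries far more energy than the single quantum used in [1] to define the generation time. This is a physical reason to prefer (2.8), but the blue spectrum does depend on making such a choice.

Several limitations remain. The numerical constants in (1.2), (4.2), (5.2) and (5.3) are not claimed to be optimal, and I have not shown that the spectrum has only one maximum. The IR tilt is at most of order $W$, so in slow roll it is gentle. This is consistent with the finding of [4,5] that the model gives only a modest suppression of the lowest CMB multipoles. Finally, all of the results are consequences of the action (2.3). The IR modes are generated when $H\gtrsim M_s$, where that action is a model assumption and has not been derived from string theory.
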